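\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\D}{{\cal D}}
\newcommand{\Pj}{{\cal P}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\e}{\epsilon}

\title{\bf Split SUSY beyond three loops: The four-loop Renormalization Group equation of the gluino mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The complete four-loop $\MS$ beta function of the gluino mass is obtained in Split SUSY, including the electroweak gauge couplings, the Yukawa matrices and the gaugino--higgsino couplings. It follows from an identity between the anomalous dimensions of the gluino mass and of the Landau gauge ghost. Through four loops, the dependence of their difference on the non-QCD couplings is fixed by the two conformal structures of the colour current three-point function. The four-loop terms of order $g_3^6$ are also obtained for the Higgs quartic coupling, mass and anomalous dimension, and for the Yukawa couplings of the colourless fermions.
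\end{abstract}

\tableofcontents

\section{Introduction}

In Split SUSY \cite{split} the sfermions and one Higgs doublet can be many orders of magnitude heavier than the gauginos and higgsinos. The logarithms of this hierarchy are resummed by integrating out the scalars and evolving the parameters of the remaining, non-supersymmetric theory. The Renormalization Group (RG) equations of that theory therefore control how well low energy masses can be traced back to the scale of supersymmetry breaking.

The full two-loop equations were given by Tamarit \cite{Tamarit}, extending refs.~\cite{partial}, and were confirmed in ref.~\cite{Benakli}. General formulae have since reached four loops for gauge couplings and three loops for Yukawa and quartic couplings \cite{general}, which also determines the running of masses at three loops. Beyond that order, mass anomalous dimensions are known only in special cases. These include theories without gauge fields \cite{Steudtner}, some abelian models \cite{Zerf}, and theories with a single gauge coupling and no scalars, at four loops for several representations \cite{CZ17} and at five loops for one \cite{five}. For the Higgs sector of the Standard Model (SM), the four-loop terms of highest order in $g_3$ are known \cite{Martin,CZ16}, but they do not cover gluino loops.

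This article gives the {\it complete} four-loop beta function of the gluino mass $M_3$ in Split SUSY. Only its $g_3^8$ term was available before \cite{CZ17}. No complete four-loop mass beta function appears to have been published for a theory with both non-abelian gauge and Yukawa interactions. In addition, all four-loop terms of order $g_3^6$ are given for the Yukawa couplings of the colourless fermions and for the Higgs parameters. The other four-loop terms for these parameters are not obtained, and Effective SUSY is not treated.

The main tool is an identity that trades the gluino mass for the Landau gauge ghost. The four-loop ghost anomalous dimension in the SM can be read off from the recent calculation of Bezuglov, Kniehl and Velizhanin \cite{BKV}, which is an essential input here. At leading order in the number of flavours, the proportionality of the mass and ghost anomalous dimensions is contained in the results of refs.~\cite{largeN}. The use of conformal symmetry for the fermion-loop part of the three-gluon vertex is due to ref.~\cite{FGJR}, and the relation between current three-point functions and charge flux to ref.~\cite{HM}. What is new is the combination of these ideas into a four-loop relation between $\MS$ functions.

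Section~\ref{sec:L} fixes the notation and Section~\ref{sec:B} lists the beta functions. They are derived and checked in Section~\ref{sec:D}. Section~\ref{sec:F} has some final comments.

\section{Low energy Lagrangian\label{sec:L}}

The fields are those of the SM, the gauginos $\lambda_k$ and the higgsinos $h_u,h_d$. In the conventions of ref.~\cite{Tamarit},
\begin{align}
{\cal L}={\cal L}_{SM}-\Big\{\mu h_uh_d+\frac12\sum_{k=1}^3M_k\lambda_k^A\lambda_k^A+\sum_{k=1}^2\big(g_{H_k}H^\dagger T^A_k\lambda^A_kh_u+g_{H^*_k}HT^A_k\lambda_k^Ah_d\big)+{\rm c.c.}\Big\}.
\end{align}
The Higgs potential is $m_H^2H^\dagger H+\frac12\lambda(H^\dagger H)^2$, and $g_1$ has the GUT normalization. With $Y_f=y_f^\dagger y_f$ for $f=u,d,l$, define
\begin{align}
\nonumber G&=\tfrac{11}{10}g_1^2+\tfrac92g_2^2,\qquad Y_q=\Tr[Y_u+Y_d],\\
Y_H&=3Y_q+\Tr\,Y_l+\tfrac34\big(|g_{H_2}|^2+|g_{H_2^*}|^2\big)+\tfrac14\big(|g_{H_1}|^2+|g_{H_1^*}|^2\big).
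\end{align}
The coloured fermions are described by $S_k=\sum_in_iT_iC_i^k$. Here $T_i$ is the index, $C_i$ the Casimir, and $n_i$ the number of Dirac fermions, with a Weyl or Majorana fermion counting as $1/2$. In Split SUSY, $S_0=9/2$, $S_1=17/2$ and $S_2=113/6$.

\section{Beta functions\label{sec:B}}

For a parameter $p$, the $\MS$ beta function is $dp/d\ln\mu=\sum_n\beta_p^{(n)}/(16\pi^2)^n$. The Higgs anomalous dimension is expanded in the same way, with $\gamma_H^{(1)}=3Y_q+\dots$. The symbol $\supset$ introduces all terms proportional to $g_3^6$.

\subsection{Fermion masses}

The one- and two-loop coefficients are $-18g_3^2M_3$ and $-228g_3^4M_3$. The three-loop coefficient, which also follows from refs.~\cite{general}, is
\begin{align}
\frac{\beta^{(3)}_{M_3}}{M_3}=g_3^6\,(-2774+1440\zeta_3)+g_3^4\Big[\Big(\frac{135}{2}-72\zeta_3\Big)G-69\,Y_q\Big].
\end{align}
The main result is the four-loop coefficient,
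\begin{align}
\nonumber\frac{\beta^{(4)}_{M_3}}{M_3}={}&g_3^8\Big(-\frac{75907}{3}+68288\zeta_3-10800\zeta_4-40800\zeta_5\Big)\\
\nonumber&+g_3^6\Big[\Big(\frac{2801}{3}-2108\zeta_3+360\zeta_4+1200\zeta_5\Big)G-(2568+792\zeta_3)\,Y_q\Big]\\
\nonumber&+g_3^4\Big[\Big(\frac{759}{4}-18\zeta_3\Big)\Tr[Y_u^2+Y_d^2]-\Big(\frac{235}{2}-132\zeta_3\Big)\Tr[Y_uY_d]\\
\nonumber&\qquad+(188-48\zeta_3)\,Y_HY_q-\Big(\frac{2475}{4}-270\zeta_3\Big)g_2^2Y_q\\
\nonumber&\qquad-\Big(\frac{2803}{20}-102\zeta_3\Big)g_1^2\,\Tr\,Y_u-\Big(\frac{2311}{20}-30\zeta_3\Big)g_1^2\,\Tr\,Y_d\\
\nonumber&\qquad+\Big(\frac{16259}{16}-\frac{5571}{2}\zeta_3+189\zeta_4+1350\zeta_5\Big)g_2^4\\
\nonumber&\qquad-\Big(\frac{813}{40}+\frac{333}{5}\zeta_3-108\zeta_5\Big)g_1^2g_2^2\\
&\qquad-\Big(\frac{168307}{240}-\frac{27997}{50}\zeta_3+\frac{891}{5}\zeta_4-\frac{822}{5}\zeta_5\Big)g_1^4\Big].
\label{main}
\end{align}
No coupling has been neglected, and $\lambda$ does not enter at this order. The beta functions of $\mu$, $M_1$ and $M_2$ have no four-loop terms of order $g_3^6$.

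\subsection{Higgs anomalous dimension and Yukawas}

For $y=y_l,\,g_{H_k},\,g_{H_k^*}$,
\begin{align}
\gamma_H^{(4)}\supset g_3^6Y_q\,\Gamma_H,\qquad \beta_y^{(4)}\supset g_3^6Y_q\,\Gamma_H\,y,\qquad
\Gamma_H=-\frac{37879}{27}-\frac{8552}{9}\zeta_3-744\zeta_4+1040\zeta_5.\label{gH}
\end{align}

\subsection{Quartic coupling}
\begin{align}
\nonumber\beta^{(4)}_\lambda\supset g_3^6\Big[&\Big(\frac{504704}{27}+5376\zeta_3+6016\zeta_4-\frac{218240}{9}\zeta_5\Big)\Tr[Y_u^2+Y_d^2]\\
&+\Big(\frac{41984}{3}+8448\zeta_3-3840\zeta_5\Big)Y_q^2+4\lambda\,Y_q\,\Gamma_H\Big].\label{lam}
\end{align}

\subsection{Scalar mass}
\begin{align}
\beta^{(4)}_{m_H^2}\supset g_3^6Y_q\Big[2\,\Gamma_H\,m_H^2+(40704+25344\zeta_3-11520\zeta_5)|M_3|^2\Big].\label{mH}
\end{align}

\section{Derivation\label{sec:D}}

\subsection{The gluino--ghost identity}

Let $a=g_3^2/16\pi^2$. Let $x$ stand for the other squared gauge and Yukawa couplings and for $\lambda$, each divided by $16\pi^2$. Consider a fermion of mass $M$, in a real colour representation with Casimir $C$, which interacts only with gluons. The other coloured matter fields are fermions in a vector-like colour representation. The chiral symmetry of the first fermion makes the running of $M$ multiplicative. Write
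\begin{align}
\frac{d\ln M}{d\ln\mu^2}=-3C\,\hat m,\qquad \frac{d\ln a}{d\ln\mu^2}=B=a\Big(-\frac{11}{3}C_A+b\Big)+O(a^2).
\end{align}
Here $b=\frac43S_0+b_V+b_Y+O(x^2)$, where $b_V$ and $b_Y$ are the two-loop terms from colourless vectors and scalars. In Split SUSY,
\begin{align}
C=C_A=3,\qquad \beta_{M_3}=-18\,\hat mM_3,\qquad b_V=\frac{G}{16\pi^2},\qquad b_Y=-\frac{2Y_q}{16\pi^2}.
\end{align}

Let $\hat c=a+O(a^2)$ be the Landau gauge ghost anomalous dimension, divided by its one-loop coefficient. The ghost--gluon vertex is not renormalized in this gauge \cite{Taylor}, so
\begin{align}
\tfrac32C_A\,\hat c=\gamma_G-B,\label{taylor}
\end{align}
where $\gamma_G=a(-\frac{13}{6}C_A+\frac43S_0)+\dots$ is the gluon anomalous dimension.

The identity has two parts. {\it At order $a^2$, the difference $\hat m-\hat c$ is independent of $x$, to all orders in $x$. Its term of order $a^3x$ is}
\begin{align}
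(\hat m-\hat c)\big|_{a^3x}=a^3b_V\Big[\Big(4\zeta_3-\frac{19}{6}\Big)C+\Big(20\zeta_3-\frac{161}{8}\Big)C_A\Big]-a^3b_Y\Big[\frac43C+\Big(\frac{83}{8}+4\zeta_3\Big)C_A\Big].\label{identity}
\end{align}
Neither function depends on $x$ at order $a$, so these statements cover all $x$-dependent terms through four loops. They are proved in \S\S\ref{s:proj}--\ref{s:const}.

\subsection{Minimal subtraction as a projection\label{s:proj}}

In $4-2\e$ dimensions, the derivative with respect to $\ln\mu^2$ at fixed bare couplings is $\D=-\e N+L$. The operator $N$ multiplies a monomial by its degree in $(a,x)$, and $L$ is the four-dimensional RG derivative. Call a power series in $a,x,\e$ regular, and write $A\simeq A'$ if $A-A'=\D h$ with $h$ regular. A monomial $p$ of positive degree obeys
\begin{align}
\e\,p\simeq L\,N^{-1}p.\label{rule}
\end{align}
By repeating this step, any regular $A$ that vanishes at zero coupling becomes an $\e$-independent series $\Pj A\simeq A$. This series is unique: if $\D h$ is independent of $\e$, the term $-\e Nh$ of lowest degree in the couplings must vanish, so $\D h=0$.

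The logarithm of a bare, multiplicatively renormalizable form factor at Euclidean momentum $Q$ equals $\ln Z+h$, with $h$ regular when $\mu=Q$. Its derivative $A$ with respect to $\ln Q^2$ is therefore the anomalous dimension plus $\D h$. Thus $A$ is regular, and the $\MS$ anomalous dimension is $\Pj A$.

Two form factors are used, both in Landau gauge. One is the ratio of the scalar and vector parts of the inverse fermion propagator, at first order in $M$. The other is the ghost dressing function $D_c$. Their logarithmic derivatives $A_m$ and $A_c$ are normalized so that
\begin{align}
\hat m=\Pj A_m,\qquad \hat c=\Pj A_c .
\end{align}
Let $a_0$ be the bare coupling times $(Q^2)^{-\e}$, and $D_g$ the bare gluon dressing function. The invariant charge $\alpha=a_0D_gD_c^2$ is regular \cite{Taylor}.

\subsection{Graphs with one gluon}

Take the graphs in which a single, fully dressed gluon is attached to the fermion or ghost line. The product $a_0D_g$ is a sum of powers $(Q^2)^{-u}$, on which $\D=-u$. Hence these graphs contribute $F_m(\e,\D)\,a_0D_g$ to $A_m$ and $F_c(\e,\D)\,a_0D_g$ to $A_c$. The one-loop functions $F_{m,c}$ are analytic at the origin.

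The value $F(\e,0)$ is the residue of the ultraviolet pole at $u=0$. It is found by expanding the integrand in the external momentum and averaging over angles. In $n=4-2\e$ dimensions the ghost graph gives $C_A(n-1)/n$. The scalar part minus the vector part of the fermion graph gives
\begin{align}
C\Big[(n-1)-\frac{(n-1)(n-4)}{n}\Big]=4C\,\frac{n-1}{n}.
\end{align}
The two have the same dependence on $n$, and so
\begin{align}
F_m(\e,0)=F_c(\e,0)=f(\e)=\frac{4(n-1)\,e^{\gamma_E\e}}{3n\,\Gamma(2-\e)}=1+f_1\e+f_2\e^2+\dots,
\end{align}
with $f_1=\frac56$ and $f_2=\frac34$. A term $-\zeta_2/2$ is omitted from $f_2$ and from the constants $d'$ below, because it cancels in every result.

It follows that $F_m-F_c=\D\,E(\e,\D)$ with $E$ analytic. The series
\begin{align}
\Delta=A_m-A_c-\D\,E(\e,\D)\,\alpha
\end{align}
is regular, and $\hat m-\hat c=\Pj\Delta$. The one-gluon graphs have cancelled in $\Delta$. In particular, the three-loop gluon self-energy does not enter $\Delta$ through four loops.

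\subsection{The remaining graphs}

Integrate out everything except the gluons, the ghosts and the open fermion line. This produces gauge invariant, nonlocal $k$-gluon vertices $W_k$, which carry all the dependence on $x$ and on the matter content.

The series $\Delta$ consists of terms with at least two gluons attached to the line, together with $-\D E\,a_0D_g(D_c^2-1)$. It starts at order $a_0^2$, where no $W_k$ occurs. At order $a_0^3$ matter enters through a single insertion of $W_2$ or $W_3$. Eliminating $a_0$ in favour of $\alpha$ gives
\begin{align}
\Delta=\Delta_2(\e)\,\alpha^2+\big(\Delta_3(\e)+\Lambda[W_2,W_3]\big)\alpha^3+O(a^4).\label{Delta}
\end{align}
The functions $\Delta_{2,3}$ and the linear functional $\Lambda$ do not depend on the matter content. The $a^2$ term of $\Pj\Delta$ is then $\Delta_2(0)a^2$, which proves the first part of the identity.

A local term ${\rm tr}\,F_{\mu\nu}F^{\mu\nu}$ in $W$ only shifts $1/a_0$. This does not change the relation between $\Delta$ and $\alpha$, so $\Lambda$ vanishes on such a term.

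Now insert any pair $(W_2,W_3)$ that obeys the Ward identity and has the scaling of a dimension-four term, up to logarithms. By locality and the Slavnov--Taylor identities, the divergences it causes are removed by rescaling $a_0$, $M$ and the fields. These rescalings also leave the relation between $\Delta$ and $\alpha$ unchanged, so $\Lambda$ has no poles on such a pair. Consequently the $O(\e)$ parts of the renormalized $W_2$ and $W_3$ do not contribute to $\Lambda$ at $\e=0$.

The vertices $W_2$ and $W_3$ are the two- and three-point functions of the colour current. Through first order in $x$ they are conformal in four dimensions, because the current has no anomalous dimension and the running of $x$ starts at order $x^2$. The part of $W_3$ proportional to $d^{abc}$ drops out on a line in a real representation. The part proportional to $f^{abc}$ has exactly two conformal structures, which can be taken to be those of a free fermion and a free scalar \cite{conf,FGJR}. Contact terms are fixed by the Ward identity, up to the local term already discussed.

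Let $W_f$ and $W_s$ denote the two structures, each normalized to $b=1$. Then, for some constants $r$ and $R$,
\begin{align}
W=(b-\tau)\,W_f+\tau\,W_s,\qquad \Lambda\big|_{\e=0}=r\,b+R\,\tau .\label{tau}
\end{align}

It remains to apply $\Pj$. Write $\alpha=a-a^2\delta(x,\e)+O(a^3)$. Equation~\eqref{rule} gives $\e a\simeq aB$ and $\e a^2\simeq a^2B$. All other terms containing $\e$ contribute only at higher order in $a$ or $x$. Through first order in $x$, and up to terms independent of the matter content, the $a^2$ coefficient of $\hat c$ is therefore
\begin{align}
c=f_1b-\delta(x,0).\label{c}
\end{align}
To the same accuracy, the $a^3$ coefficient of $\Pj\Delta$ is $-2\Delta_2(0)\delta+\Delta_2'(0)b+rb+R\tau$. Using eq.~\eqref{c} to eliminate $\delta$ leaves
\begin{align}
(\hat m-\hat c)\big|_{a^3}=a^3\big[\,2\Delta_2(0)\,c+\kappa\,b+R\,\tau\,\big].\label{form}
\end{align}
The three constants $\Delta_2(0)$, $\kappa$ and $R$ depend only on $C$ and $C_A$.

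\subsection{Two-loop matter vertices\label{s:matter}}

The coefficient $\tau$ is measured by the flux of charge in a state created by the current. This flux is linear in the three-point function \cite{HM}. Free fermions are produced only by polarizations transverse to the detector direction, and free scalars only by the longitudinal one. Thus $\tau/b=\sigma_L/\sigma$, where $\sigma_L$ is the longitudinal cross section with respect to the direction of the detected quark.

At first order, $\sigma_L$ comes only from the emission of a colourless boson, with coupling $g$. Let $p_1$ and $p_2$ be the quark and antiquark momenta, and $z_i$ their energy fractions. By current conservation the longitudinal polarization can be replaced by $2p_1/(z_1Q)$.

Contracted with $p_1$, the amplitude is $g\,\bar uv$ for a real scalar. For a vector with polarization $e\cdot p_1=0$ it is $g\,\bar u\,e\!\!\!/\,v$. Both have the spin sum $4g^2p_1\cdot p_2$. Each bosonic polarization therefore contributes
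\begin{align}
\frac{\sigma_L}{\sigma_0}=\frac{g^2}{16\pi^2}\int_0^1dz_1\int_{1-z_1}^1dz_2\,\frac{2(z_1+z_2-1)}{z_1^2}=\frac{g^2}{16\pi^2}.
\end{align}
For a vector there are two polarizations, and the correction to the total cross section is the familiar $3g^2/16\pi^2$. Hence $\tau=\frac23b_V$.

For a scalar, the squared emission amplitude relative to the Born term is $g^2(s_{13}+s_{23})^2/(s_{13}s_{23}Q^2)$ in any dimension, where $s_{ij}=2p_i\cdot p_j$ and $p_3$ is the scalar momentum. Its phase space integral and the one-loop vertex add up, in units of $g^2/16\pi^2$, to
\begin{align}
\nonumber&e^{\gamma_E\e}\,\frac{\Gamma(1-\e)^2}{\e}\Big[-\frac{2(1-2\e)}{\Gamma(3-3\e)}+\frac{\cos(\pi\e)\,\Gamma(1+\e)}{(1-\e)\Gamma(1-2\e)}\Big]\\
&\qquad=-\frac32\Big[1+\frac{23}{6}\e+\Big(\frac{145}{12}-4\zeta_3-\frac72\zeta_2\Big)\e^2+\dots\Big].\label{sigma}
\end{align}
Hence $\tau=-\frac23b_Y$. Chiral couplings and flavour matrices multiply $b$ and $\tau$ by the same trace.

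A $w$-loop matter self-energy without subdivergences has the form $b\,[\,1/(w\e)+d+d'\e\,](\mu^2/Q^2)^{w\e}$. It contributes $b(d+d'\e)$ to $\delta$. For scalar exchange, $d$ and $d'$ follow by equating the ratio of the two- and one-loop imaginary parts to eq.~\eqref{sigma}. The other values are those of QED \cite{Grozin}. With eq.~\eqref{c}, the data are
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c|c}
 & $w$ & $\tau/b$ & $d$ & $d'$ & $c/b$\\\hline
fermion loop & 1 & $0$ & $\frac53$ & $\frac{28}{9}$ & $-\frac56$\\\hline
vector exchange & 2 & $\frac23$ & $\frac{55}{12}-4\zeta_3$ & $\frac{1711}{72}-\frac{38}{3}\zeta_3-6\zeta_4$ & $-\frac{15}{4}+4\zeta_3$\\\hline
scalar exchange & 2 & $-\frac23$ & $\frac{11}{4}$ & $\frac{259}{24}-2\zeta_3$ & $-\frac{23}{12}$
\end{tabular}
\end{center}

\subsection{The three constants\label{s:const}}

The constants in eq.~\eqref{form} can be read from gauge theories without scalars. The relevant terms of $\hat m$ \cite{CZ17} and of the Landau gauge $\hat c$ \cite{ghost} are
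\begin{align}
\nonumber\hat m={}&a+a^2\Big(\frac C2+\frac{97}{18}C_A-\frac{10}{9}S_0\Big)-a^3S_0\Big[\frac C3+\Big(\frac{556}{81}+16\zeta_3\Big)C_A\Big]\\
\nonumber&-a^4S_1\Big[\Big(\frac{38}{3}-16\zeta_3\Big)C+\Big(\frac{13106}{81}-\frac{592}{3}\zeta_3+88\zeta_4-80\zeta_5\Big)C_A\Big]+\dots,\\
\nonumber\hat c={}&a+a^2\Big(\frac{95}{36}C_A-\frac{10}{9}S_0\Big)-a^3S_0C_A\Big(\frac{97}{81}+12\zeta_3\Big)\\
&-a^4S_1C_A\Big(\frac{13171}{162}-\frac{352}{3}\zeta_3+88\zeta_4-80\zeta_5\Big)+\dots
\end{align}
The $a^2$ terms give $2\Delta_2(0)=C+\frac{11}{2}C_A$. The $a^3S_0$ terms correspond to $b=\frac43S_0$, $c=-\frac{10}{9}S_0$ and $\tau=0$, and give
\begin{align}
\kappa=\frac{7}{12}C+\Big(\frac13-3\zeta_3\Big)C_A .
\end{align}

The $a^4S_1$ terms are also governed by eq.~\eqref{form}. The three-loop self-energy is absent from $\Delta$, so the Casimir of a closed loop can only come from one gluon exchanged across $W_2$ or $W_3$. The coefficient of that Casimir is the abelian exchange graph. Thus $b=4aS_1$, $\tau=\frac83aS_1$ and $c=(-15+16\zeta_3)aS_1$, and
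\begin{align}
\Big(C+\frac{11}{2}C_A\Big)(-15+16\zeta_3)+4\kappa+\frac83R=\Big(16\zeta_3-\frac{38}{3}\Big)C+\Big(80\zeta_3-\frac{161}{2}\Big)C_A .
\end{align}
The terms in $C$ agree identically, as they must, since $W_3$ always brings a factor $C_A$. The rest gives
\begin{align}
R=\tfrac14(1+6\zeta_3)\,C_A.\label{R}
\end{align}
Substituting the last two rows of the table in eq.~\eqref{form} yields eq.~\eqref{identity}.

\subsection{The ghost anomalous dimension in Split SUSY}

\subsubsection{Electroweak terms}

At order $a^2x^2$ only $\Pj[f(\e)\alpha]$ contributes to $\hat c$. By eq.~\eqref{rule},
\begin{align}
\hat c\,\big|_{a^2x^2}=a^2\Big\{-\delta_3+f_1b_3-\tfrac13L\big[(f_1d+d'-f_2)\,b\big]\Big\}.\label{chain}
\end{align}
Here $\delta_3$ and $b_3$ are the $O(x^2)$ parts of $\delta(x,0)$ and $b$. In the last term $b$ is the two-loop coefficient, and $L$ is the one-loop running of $x$.

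For gauge exchange, $\delta_3$ and $b_3$ come from the three-loop vector correlator \cite{BCKR}. The coefficients of $C_F^2$, $C_FC_A$ and $C_FS_0$ are
\begin{align}
\nonumber b_3:&\quad -2,\qquad \tfrac{133}{9},\qquad -\tfrac{44}{9},\\
\delta_3:&\quad -\tfrac{286}{9}-\tfrac{296}{3}\zeta_3+160\zeta_5,\qquad \tfrac{44215}{162}-\tfrac{1816}{9}\zeta_3-\tfrac{80}{3}\zeta_5,\qquad -\tfrac{7402}{81}+\tfrac{608}{9}\zeta_3 .
\end{align}
A bare complex scalar bubble is $1/[4(1-\e)]$ times a Dirac fermion bubble. After renormalization this gives $b_3=-\frac{23}{9}$ and $\delta_3=\frac14\delta_3^{\rm fermion}-\frac{188}{27}+\frac{16}{3}\zeta_3$ for the Higgs loop. Equation~\eqref{chain} becomes
\begin{align}
\hat c\,\big|_{a^2x^2}=a^2\sum_in_iT_i\Big[\kappa_0\Big(\sum_kx_kC_i^{(k)}\Big)^2+\sum_kx_k^2C_i^{(k)}\big(\kappa_AC_A^{(k)}+\kappa_FS_0^{(k)}+\kappa_ST_H^{(k)}\big)\Big],\label{ew}
\end{align}
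where $i$ runs over the quarks, $k$ over the electroweak factors, and
\begin{align}
\nonumber\kappa_0&=\tfrac{271}{9}+\tfrac{296}{3}\zeta_3-160\zeta_5,&\kappa_A&=-\tfrac{10484}{81}+\tfrac{1112}{9}\zeta_3-\tfrac{88}{3}\zeta_4+\tfrac{80}{3}\zeta_5,\\
\kappa_F&=\tfrac{3208}{81}-\tfrac{352}{9}\zeta_3+\tfrac{32}{3}\zeta_4,&\kappa_S&=\tfrac{1276}{81}-\tfrac{136}{9}\zeta_3+\tfrac83\zeta_4 .
\end{align}
Put $x_2=g_2^2/16\pi^2$ and $x_Y=\frac35g_1^2/16\pi^2$. The sum multiplying $\kappa_0$ is $\frac{27}{32}x_2^2+\frac1{16}x_2x_Y+\frac{137}{864}x_Y^2$. In Split SUSY the quantities $\big(\sum_in_iT_iC_i^{(k)},\,C_A^{(k)},\,S_0^{(k)},\,T_H^{(k)}\big)$ are $(\frac98,2,\frac92,\frac12)$ for SU(2) and $(\frac{11}{24},0,\frac{11}{2},\frac12)$ for hypercharge.

\subsubsection{Yukawa terms and terms of order $a^3x$}

Reference~\cite{BKV} gives the four-loop coefficients $\beta_3^{(4)}$ and $\gamma_{GG}^{(4)}$ of $-B$ and $\gamma_G$ in the SM. By eq.~\eqref{taylor}, the four-loop term of $\hat c$ is $\frac29(\beta_3^{(4)}+\gamma_{GG}^{(4)})$. The four-loop self-energy graphs that require a prescription for $\gamma_5$ cancel in this sum.

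Let $n_g$ be the number of generations, and $x_{t,b,\tau}=y^2_{t,b,\tau}/16\pi^2$. The terms that are needed are
\begin{align}
\nonumber\hat c^{\,SM}={}&a^3b_V\Big[\tfrac{12133}{216}+\tfrac{550}{9}\zeta_3-44\zeta_4-\tfrac{200}{3}\zeta_5-n_g\big(\tfrac{229}{27}+\tfrac{32}{9}\zeta_3-\tfrac{16}{3}\zeta_4\big)\Big]\\
\nonumber&+a^3(x_t+x_b)\Big[\tfrac{155}{4}+36\zeta_3+n_g\big(\tfrac{202}{27}-\tfrac{32}{9}\zeta_3\big)\Big]\\
\nonumber&+a^2\Big[(x_t^2+x_b^2)\big(9\zeta_3-\tfrac{335}{8}\big)+x_tx_b\big(\tfrac{26}{3}\zeta_3-\tfrac{2021}{36}\big)+(x_t+x_b)x_\tau\big(\tfrac83\zeta_3-\tfrac{94}{9}\big)\\
\nonumber&\qquad+x_Yx_t\big(\tfrac{2803}{216}-\tfrac{85}{9}\zeta_3\big)+x_Yx_b\big(\tfrac{2311}{216}-\tfrac{25}{9}\zeta_3\big)\\
&\qquad+x_2(x_t+x_b)\big(\tfrac{275}{8}-15\zeta_3\big)\Big]+\dots\label{cSM}
\end{align}

Each of these graphs contains a quark loop with a colourless boson attached. At four loops, a gaugino or higgsino can then appear only as a one-loop bubble on a boson line. A gluino bubble replaces the explicit $n_g$ in eq.~\eqref{cSM} by $S_0=9/2$. Bubbles on the Higgs line are proportional to $Y_H$, with the same coefficient as $x_\tau$.

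The Higgs bubble is also the only graph of order $a^2y^4$ with two flavour traces, since a quark loop with a single gluon has zero colour trace. Subtracting it isolates the single traces, so the general flavour structure is
\begin{align}
\nonumber(16\pi^2)^2\,\hat c\,\big|_{a^2y^4}=a^2\Big[&\big(\zeta_3-\tfrac{253}{24}\big)\Tr[Y_u^2+Y_d^2]+\big(\tfrac{235}{36}-\tfrac{22}{3}\zeta_3\big)\Tr[Y_uY_d]\\
&+\big(\tfrac83\zeta_3-\tfrac{94}{9}\big)Y_HY_q\Big].
\end{align}

At order $a^2$, $\hat m$ and $\hat c$ have the same $x$-dependent terms. At order $a^3x$, adding eq.~\eqref{identity} with $C=C_A=3$ gives
\begin{align}
\hat m\,\big|_{a^3x}=a^3\Big[b_V\big(-\tfrac{2801}{54}+\tfrac{1054}{9}\zeta_3-20\zeta_4-\tfrac{200}{3}\zeta_5\big)+\frac{Y_q}{16\pi^2}\big(\tfrac{428}{3}+44\zeta_3\big)\Big].
\end{align}
Multiplication by $-18$ produces all the $x$-dependent terms of eq.~\eqref{main}. The $g_3^8$ term is eq.~(3.25) of ref.~\cite{CZ17}, evaluated for an adjoint fermion with six quarks and one gluino. The three-loop $x$-dependent term is $-18a^2c$.

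\subsection{Higgs sector}

At order $g_3^6$ there are no internal colourless lines. The colourless Yukawa couplings, and the terms proportional to $\lambda$ and $m_H^2$, are then renormalized only through $\gamma_H$. The SM terms with general colour factors are eqs.~(3.4) and (3.6) of ref.~\cite{CZ16}.

With several representations, $n_fT_F$ becomes $S_0$ in those formulae. There is one new structure, $C_FS_1$, from a two-loop self-energy in a single gluon line. In ref.~\cite{CZ16} it is merged with $C_F^2S_0$, so its coefficient must be found separately.

Keep only the terms linear in $C_F$ and free of $C_A$. Both RG functions then have the form
\begin{align}
d_R\,{\cal Y}\big[k_0+C_F\,(k_1a+k_Sa^2S_0+k_Xa^3S_1)+\dots\big],\qquad \D{\cal Y}=-(\e+3\nu C_F\hat m){\cal Y},
\end{align}
where $d_R=3$. For $\gamma_H$, ${\cal Y}\propto y^2$ and $(\nu,k_0,k_1,k_S)=(2,1,5,-8)$. For the quartic coupling, ${\cal Y}\propto y^4/\lambda$ and $(\nu,k_0,k_1,k_S)=(4,-1,-4,10)$. These values are from ref.~\cite{CZ12}, whose quartic beta function is $\beta_\lambda/4$.

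Apply \S\ref{s:proj} to the Higgs two-point function, or to the four-point function at non-exceptional momenta. Define $h$ by $\D h=f\alpha-\hat m$. The factor $1-3\nu C_Fh$ accounts for the subdivergence of the Yukawa vertices, so that
\begin{align}
A={\cal Y}\,(1-3\nu C_Fh)\,k(\e)+C_F\,{\cal Y}\,K(\e,\D)\,\alpha ,
\end{align}
with $k$ and $K$ analytic and $k(0)=k_0$. To first order in $C_F$,
\begin{align}
\e{\cal Y}\simeq-3\nu C_F\hat m{\cal Y},\qquad C_F{\cal Y}\,\D p\simeq C_F\,\e{\cal Y}p
\end{align}
for any regular $p$. Therefore, for some analytic functions $U$ and $V$,
\begin{align}
A\simeq k_0{\cal Y}-3\nu C_Fk_0\,{\cal Y}h+C_F{\cal Y}\big[U(\e)\alpha+V(\e)\hat m\big].
\end{align}

Consider a $w$-loop self-energy with data $(b,d,d')$. By eqs.~\eqref{rule} and \eqref{c}, it enters the last bracket through $b\,[\,{\rm const}-d\,(U(0)+V(0))\,]$, where the constant is independent of the insertion. Solving the equation for $h$ gives
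\begin{align}
h=-(f_1+f_2\e)\,a+a^2b\,\frac{f_1d+d'-f_2}{w+1}+\dots,
\end{align}
and so $k_1=U(0)+V(0)+3\nu k_0f_1$. The total coefficient of the insertion is thus
\begin{align}
b\,\big[\,{\rm const}-d\,k_1-3\nu k_0\,\eta\,\big],\qquad \eta=\frac{f_1d+d'-f_2}{w+1}-f_1d .
\end{align}
The first two rows of the table in \S\ref{s:matter} have $b=\frac43S_0$ and $b=4aS_1$, with $\eta=\frac{35}{72}$ and $\eta=\frac{41}{8}-2\zeta_3-2\zeta_4$. Eliminating the constant between them,
\begin{align}
k_X=3k_S-\Big(\frac{35}{3}-16\zeta_3\Big)k_1-\nu k_0\Big(\frac{167}{3}-24\zeta_3-24\zeta_4\Big).
\end{align}
This is $-\frac{581}{3}+128\zeta_3+48\zeta_4$ for $\gamma_H$ and $\frac{898}{3}-160\zeta_3-96\zeta_4$ for the quartic coupling. The Split SUSY coefficients are those of ref.~\cite{CZ16} at $n_fT_F=9/2$, plus $d_RC_F(S_1-C_FS_0)k_X=10\,k_X$.

The terms of ref.~\cite{CZ16} with a factor $T_F$ unaccompanied by $n_f$ come from two loops carrying two mass insertions each. They are symmetric in the two loops, which fixes their extension to different representations. Their four-loop contribution to the running of the vacuum energy $V_0$ is
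\begin{align}
\nonumber16\pi^2\frac{dV_0}{d\ln\mu^2}\Big|_{m_i^2m_j^2}={}&8a^3\sum_{i,j}n_iT_i\,n_jT_j\,m_i^2m_j^2\\
&\times\Big[-32(C_i+C_j)+C_A\Big(\frac{5888}{9}+352\zeta_3-160\zeta_5\Big)-\frac{256}{9}S_0\Big].
\end{align}
With $m_q^2=y_q^2H^\dagger H$, two quark loops give the $Y_q^2$ term of eq.~\eqref{lam}. One quark and one gluino loop give the $|M_3|^2$ term of eq.~\eqref{mH}. This completes the derivation of eqs.~\eqref{gH}--\eqref{mH}.

\subsection{Checks}

None of the following is needed for the derivation.

\paragraph{One-gluon graphs.} The structures $a^3S_1$, $a^4S_2$ and $a^4S_0S_1$ come only from one-gluon graphs, so they must coincide in $\hat m$ and $\hat c$. The results of ref.~\cite{CZ17} confirm this.

\paragraph{The constant $R$.} The structure $W_s-W_f$ is generated by the vertex ${\rm tr}F^3$ in five-dimensional anti-de Sitter space \cite{FMMR}. It can be attached directly to the fermion and ghost lines at zero external momentum. The difference of the two lines reduces to the tree three-gluon vertex divided by $k_1^2k_3^2$, where $k_{1,2,3}$ are the gluon momenta. Summing over polarizations,
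\begin{align}
R\propto\int d^4k_1d^4k_3\,\frac{k_1^2k_3^2-(k_1\cdot k_3)^2}{k_1^2k_3^2}\Big[6P_1P_2P_3+\sum_{\rm cyclic}P_2N_1N_3\,\frac{5k_1^2+5k_3^2+k_2^2}{2k_1^2k_3^2}\Big],
\end{align}
with the Bessel functions $P_i=K_1(k_i)/k_i$ and $N_i=K_0(k_i)$. The Gram determinant turns this into a six-dimensional integral. Fourier transformation reduces it to five elementary radial integrals, with the sum
\begin{align*}
\tfrac38(5-4\zeta_3)+\tfrac58\big(4\zeta_3-\tfrac{19}{4}\big)+\tfrac{5}{16}\big(2\zeta_3-\tfrac73\big)+\tfrac38\big(\tfrac52-2\zeta_3\big)+\tfrac{3}{16}\big(\tfrac{29}{6}-4\zeta_3\big)=\tfrac{1}{48}(1+6\zeta_3).
\end{align*}
This reproduces the ratio of the rational and $\zeta_3$ terms in eq.~\eqref{R} without using any four-loop result.

\paragraph{The SM input.} With the SM field content, eq.~\eqref{ew} reproduces the $a^2x_2^2$ and $a^2x_2x_Y$ terms of ref.~\cite{BKV}. Next, let the subscript 0 denote the first row of the table in \S\ref{s:matter}. Equation~\eqref{rule} gives the $a^3xS_0$ terms of $\hat c$ as
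\begin{align}
b_0\,b\,\big[\,2d_0d-(f_1d_0+d_0')-\tfrac23(f_1d+d')+\tfrac53f_2\,\big].
\end{align}
This reproduces both $n_g$ terms of eq.~\eqref{cSM}, and so tests eq.~\eqref{sigma}. Finally, the three mixed gauge--Yukawa terms of eq.~\eqref{cSM} must depend on only two invariants, built from the electroweak Casimirs of the left- and right-handed quarks and of the Higgs. They do, and equal $(\frac{41}{6}-20\zeta_3)(C_L+C_R)+39\,C_H$.

\paragraph{The $\zeta_4$ terms.} Removing $k_X$ from the results of ref.~\cite{CZ16} leaves $C_F^2S_0$ terms containing $48\zeta_4$ and $-64\zeta_4$. These are $\frac43$ times the three-loop $C_F^2\zeta_3$ coefficients, $36$ and $-48$, as required by the relations of ref.~\cite{nopi}.

\section{Final comments\label{sec:F}}

With eq.~\eqref{main}, the gluino mass in Split SUSY can be evolved at the same loop order as the gauge couplings. Keeping only $g_3$ and $y_t$,
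\begin{align}
\beta_{M_3}^{(4)}/M_3\approx2788\,g_3^8-3520\,g_3^6y_t^2+559\,g_3^4y_t^4 .
\end{align}
The new top Yukawa term is comparable to the known QCD term and has the opposite sign, so the QCD term alone is a poor estimate of the four-loop coefficient. The four-loop effect is nevertheless small: for $g_3\approx1$, each term changes the beta function by less than one part in $10^4$. Its practical use is to control the truncation error of the running. Matching conditions of the same accuracy are not provided here.

The identity \eqref{identity} is not specific to supersymmetry. It applies to any fermion in a real colour representation that couples only to gluons, provided there are no coloured scalars. Its first part holds to all orders, so any future term of order $g_3^4$ in the ghost anomalous dimension gives the corresponding term in $\beta_{M_3}$ directly.

The method does not extend to Effective SUSY as it stands. There the gluino has Yukawa couplings to the light squarks, and the ghost has no counterpart of those graphs. For the same reason it does not give the complete four-loop running of $M_1$, $M_2$ or $\mu$. These remain open.

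\end{document}
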